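\documentclass[12pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\X{\mathcal X}
\def\Var{\operatorname{Var}}
\def\cx{\le_{\rm cx}}
\def\ii{\mathrm i}

\begin{document}

\begin{center}
{\Large\bf Propagation of Fluctuations in Biochemical Systems:\\[4pt]
Reversible Chains and Monotone Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

We prove that the variances of the net fluxes decrease down every reaction chain with monotone kinetics, including chains with reversible steps, product inhibition and explicit enzymes. The decrease holds for every convex function of the flux. We show that the hypothesis is sharp: any other regulatory interaction, and any species shared between non-adjacent steps, can make the variance increase. For nonlinear non-reversible chains driven by white noise we bound the variance explicitly, with the best constant. We also show that the output of an arbitrary monotone network is no more variable than its input, and we extend and correct earlier results on side reactions.

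\section{Introduction.}

Randomness can enter a biochemical network from within, through the timing of individual reactions, or from outside, through its inputs. This paper concerns the second situation. The concentrations obey differential equations, one input is a stationary random process, and the problem is to decide which features of the network damp the resulting fluctuations.

The basic principle is due to Anderson, Mattingly, Nijhout and Reed \cite[Theorem 3.1]{AMNR}: in a non-reversible chain with mass action kinetics, the variance of the flux drops at every step, whatever the rate constants. Their networks have single species complexes (SSC), and they asked what happens when complexes contain several species. Anderson and Mattingly \cite{AM} extended the principle to non-reversible chains with nonlinear increasing kinetics. They allow several species in a complex, provided that no species occurs in two complexes, and they give a simulation in which the principle fails without this proviso. To our knowledge theirs is the strongest earlier result. See \cite{Browning} for more recent work on linear chains.

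The simplest enzymatic reaction is already outside its scope:
\begin{equation}\label{enzyme}
0\ \xrightarrow{\ u(t)\ }\ S,\qquad S+E\ \rightleftharpoons\ C\ \rightleftharpoons\ P+E,\qquad P\ \longrightarrow\ 0 .
\end{equation}
The steps are reversible and $E$ occurs in two complexes, so fluctuations travel upstream as well as downstream. Do the variances of the net fluxes still decrease? Which other interactions may be added? How large is the decrease, and what survives in a network with branches and cycles?

In Section 2 we show that the output of any monotone SSC network is dominated by its input in the convex order. In Section 3 we prove the main result, Theorem \ref{main}. If the net flux $J_i$ through each step of a chain is nondecreasing in its substrate and nonincreasing in its product, then
\[
\E\,\phi(J_i)\le \E\,\phi(J_{i-1})\qquad\text{for every $i$ and every convex }\phi .
\]
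For non-reversible chains driven by white noise $\sigma\,dB$, whose rate functions have slopes at most $k_i$, we also prove that
\[
\Var(J_i)\le \frac{\sigma^2}{2}\left(k_1^{-2}+\dots+k_i^{-2}\right)^{-1/2}.
\]
In Section 4 we extend the side reaction theorem of \cite{AMNR} to nonlinear kinetics under white noise, and show that it is false for general stationary noise. In Section 5 we prove the converse of the main result. This determines exactly which regulatory interactions and shared species are compatible with the principle.

The proof for a non-reversible step can be reduced to the fact that $J_i\dot x_i$ is a total derivative. This is no longer so when $J_i$ depends on $x_{i+1}$. We use instead the total variation of the whole downstream profile, measured in coordinates adapted to a given value of the flux. The idea that such a variation cannot grow comes from work on lap numbers, tridiagonal systems and difference schemes \cite{Matano,Smillie,Harten}. Section 2 borrows Loynes' construction \cite{Loynes} and Kruzhkov's entropies \cite{Kruzhkov}; the related $\ell^1$ contraction of flow networks is surveyed in \cite{Como}.

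\section{Monotone SSC networks and stationary solutions}

\subsection{SSC systems with monotone kinetics}

The state space $\X\subset\R^m$ is a product of closed intervals, for example $\R^m_{\ge0}$ or $\R^m$. We consider
\begin{equation}\label{net}
\dot x=f(x)+u(t)e_1,\qquad y(x)=-\sum_{i=1}^m f_i(x),
\end{equation}
with $f$ locally Lipschitz. Thus $u$ is the input and $y$ is the total output. We call the system {\em monotone} if $f_i$ is nondecreasing in $x_j$ for $j\neq i$ and $y$ is nondecreasing in every variable. This holds for any reaction graph if the rate of each reaction $X_i\to X_j$ is a function of $(x_i,x_j)$, nondecreasing in $x_i$ and nonincreasing in $x_j$, and the rate of each reaction $X_i\to0$ is a nondecreasing function of $x_i$.

A {\em monotone chain} is the special case
\begin{equation}\label{chain}
\dot x_i=J_{i-1}-J_i,\qquad J_0=u,\quad J_i=F_i(x_i,x_{i+1})\ \ (1\le i<m),\quad J_m=F_m(x_m),
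\end{equation}
where each $F_i$ is locally Lipschitz, nondecreasing in $x_i$ and nonincreasing in $x_{i+1}$. The $J_i$ are net fluxes and may change sign.

\subsection{Stationary Solutions.}

A {\em stationary solution} is a measurable, jointly stationary process $(u(t),x(t))_{t\in\R}$ that solves \eqref{net} and has $\E|u|<\infty$. Means and variances refer to such a solution at a fixed time. Our inequalities hold for every stationary solution. For chains, one exists as soon as the mean input is below capacity.

\begin{theorem}\label{exist}
Consider a monotone chain whose state space $\X\subset\R^m_{\ge0}$ contains $0$ and is forward invariant under non-negative inputs. Let $u\ge0$ be stationary and ergodic with mean $I$. If the chain has an equilibrium $x^c$ for some constant input $c>I$, then it has a stationary solution with input $u$. This solution is unique if each $F_i$ is strictly increasing in $x_i$.
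\end{theorem}

\begin{proof}
Start the chain from $0$ at time $s$. Put $z_0=0$, $z_k=\sum_{i\le k}(x_i-x_i^c)$ and $Z=\max_kz_k$. If $Z=z_k>0$, then $x_k\ge x_k^c$ and, when $k<m$, $x_{k+1}\le x_{k+1}^c$. Hence $J_k\ge c$ and $\dot z_k=u-J_k\le u-c$. It follows that
\[
Z(t)\le\sup_{r\le t}\int_r^t(u-c)\,d\tau ,
\]
which is finite by the ergodic theorem and independent of $s$. By Kamke's comparison theorem the solution increases as $s\downarrow-\infty$. Its limit $x^*$ is therefore a solution, and it is stationary because the construction commutes with time shifts.

Any other stationary solution satisfies $x\ge x^*$. The stationary process $\sum_i(x_i-x_i^*)$ has derivative $J_m^*-J_m\le0$, so it is constant in time. Under strict monotonicity this gives $x_m=x_m^*$. Then $J_{m-1}=J_{m-1}^*$, so $x_{m-1}=x^*_{m-1}$, and so on up the chain.
\end{proof}

\subsection{A General Bound}

For integrable random variables, $U\cx V$ means that $\E\phi(U)\le\E\phi(V)$ for every convex $\phi$. Equivalently, $\E U=\E V$ and $\E(U-c)_+\le\E(V-c)_+$ for all $c$ \cite[Section 3.A]{SS}. It implies $\Var(U)\le\Var(V)$.

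\begin{theorem}\label{general}
Every stationary solution of a monotone system satisfies $y(x)\cx u$.
\end{theorem}

\begin{proof}
We first show that, for every solution and every $c\in\R$,
\begin{equation}\label{pathwise}
\int_0^T\big[(y(x)-c)_+-(u-c)_+\big]\,dt\le |x(T)-x(0)|_1 .
\end{equation}
Let $\Pi$ be the projection onto a compact box in $\X$ containing $x([0,T])$. For $\varepsilon>0$, the field $f^\varepsilon(x)=f(\Pi x)-\varepsilon x$ defines a monotone system on $\R^m$; call its output $y^\varepsilon$. By Brouwer's theorem there is a $z$ with $f^\varepsilon(z)+ce_1=0$, and then $y^\varepsilon(z)=c$.

Let $A=\{i:x_i>z_i\}$ and let $w$ be the coordinatewise maximum of $x$ and $z$. We have $f_i^\varepsilon(x)\le f_i^\varepsilon(w)$ for $i\in A$, and $f_i^\varepsilon(z)\le f_i^\varepsilon(w)$ for $i\notin A$. Therefore
\[
\sum_{i\in A}\big(f^\varepsilon_i(x)-f^\varepsilon_i(z)\big)\le c-y^\varepsilon(w)\le-(y^\varepsilon(x)-c)_+ .
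\]
Along the original solution this gives, for almost every $t$,
\[
\frac{d}{dt}\sum_i(x_i-z_i)_+\le (u-c)_+-(y^\varepsilon(x)-c)_++\varepsilon|x|_1 .
\]
Integrating and letting $\varepsilon\to0$ proves \eqref{pathwise}.

For a stationary solution, $|x(T)-x(0)|_1/T\to0$ in probability. The ergodic theorem for non-negative processes now yields $\E(y-c)_+\le\E(u-c)_+$. The change $(x,u)\mapsto(-x,-u)$ preserves the class of monotone systems, so also $\E(c-y)_+\le\E(c-u)_+$. Thus $y$ is integrable. Letting $c\to-\infty$ in the first inequality and $c\to\infty$ in the second gives $\E y=\E u$.
\end{proof}

\section{Chains}

Theorem \ref{general} compares the last flux of a chain with each earlier one. It does not compare two interior fluxes, since the part of the chain above a reversible step is influenced by the part below. That comparison is our main result.

\begin{theorem}[Fluctuations decrease down monotone chains]\label{main}
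Every stationary solution of a monotone chain satisfies
\[
J_m\cx J_{m-1}\cx\cdots\cx J_1\cx u .
\]
If $u$ has finite variance, then for $1\le i\le m$,
\begin{equation}\label{pyth}
\Var(J_i)+\E(J_{i-1}-J_i)^2\le\Var(J_{i-1}),
\end{equation}
with equality when $F_i$ depends only on $x_i$. Moreover, $\Var(J_i)<\Var(J_{i-1})$ unless $J_{i-1}$ is almost surely constant in time.
\end{theorem}

The proof rests on a pathwise estimate whose constant does not depend on the kinetics.

\begin{lemma}\label{key}
Let $x$ solve \eqref{chain} on $[0,T]$ with integrable input. Let $\psi:\R\to[0,1]$ be continuous and nondecreasing, and let $\chi\in C^1(\R)$ be bounded and nondecreasing. Then
\begin{equation}\label{keyineq}
\int_0^T\psi(J_1)\,\chi'(x_1)\,(u-J_1)\,dt\ \ge\ -m\,(\sup\chi-\inf\chi).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\X=\R^m$ and that the $F_i$ are smooth, with $\partial F_i/\partial x_i\ge\varepsilon$ for all $i$ and $\partial F_i/\partial x_{i+1}\le-\varepsilon$ for $i<m$, where $\varepsilon>0$. Fix $c\in\R$. For $i<m$ the equation $F_i(\theta_i(s),s)=c$ defines a smooth, strictly increasing function $\theta_i$ on $\R$. The equation $F_m(\theta_m)=c$ defines a number $\theta_m$. Put $\Theta_j=\theta_1\circ\cdots\circ\theta_{j-1}$, with $\Theta_1$ the identity, and
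\[
v_j=\Theta_j(x_j)\quad(1\le j\le m),\qquad v_{m+1}=\Theta_m(\theta_m).
\]
Thus $v_j$ is the concentration of $X_1$ that would drive a steady flux $c$ against the current concentration of $X_j$. By construction,
\[
J_j>c\quad\Longleftrightarrow\quad v_j>v_{j+1}.
\]
Let $s_j$ be the indicator of this event, let $w_j=\chi(v_j)$, and define
\[
S=\sum_{j=1}^m(w_j-w_{j+1})_+ .
\]
For almost every $t$, the $j$th term has derivative $s_j(\dot w_j-\dot w_{j+1})$. This is clear where $w_j\ne w_{j+1}$, and both expressions vanish almost everywhere on the set where $w_j=w_{j+1}$. Since $w_{m+1}$ is constant,
\[
\dot S=s_1\dot w_1+\sum_{j=2}^m(s_j-s_{j-1})\dot w_j .
\]
Now $\dot w_j$ is a non-negative multiple of $J_{j-1}-J_j$, and $(s_j-s_{j-1})(J_{j-1}-J_j)\le0$. Hence
\[
\dot S\le s_1\dot w_1=\mathbf 1_{\{J_1>c\}}\chi'(x_1)(u-J_1).
\]
As $0\le S\le m(\sup\chi-\inf\chi)$, this proves \eqref{keyineq} with $\mathbf 1_{(c,\infty)}$ in place of $\psi$. The inequality is immediate for the constants $0$ and $1$. Every admissible $\psi$ is an average of these functions, so \eqref{keyineq} follows.

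In general, compose the $F_i$ with the projection onto a compact box in $\X$ containing $x([0,T])$, mollify at scale $\varepsilon$, and add $\varepsilon(x_i-x_{i+1})$, or $\varepsilon x_m$ when $i=m$. The new rates are of the kind just treated, are uniformly Lipschitz, and converge uniformly on the box to the $F_i$. By Gronwall's inequality, the solutions with the same input and initial value converge uniformly to $x$, and their fluxes converge too. We may therefore pass to the limit in \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The species $X_i,\dots,X_m$ form a monotone chain with input $J_{i-1}$. By induction it suffices to treat $i=1$.

Let $\eta:\R\to[0,1]$ be continuous and compactly supported, with $\eta(0)=1$. Apply Lemma \ref{key} with $\chi'(s)=\eta(s/R)$. Adding a constant to $\psi$ changes the integral by a bounded amount. So for every bounded, continuous, nondecreasing $\psi$,
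\begin{equation}\label{cut}
\int_0^T\psi(J_1)\,\eta(x_1/R)\,(u-J_1)\,dt\ge-C,
\end{equation}
where $C$ is deterministic and independent of $T$.

First take $\psi(s)=\max(-1,\min(s,1))$, so that $s\psi(s)\ge0$. Move the term containing $J_1\psi(J_1)$ to the right, take expectations, divide by $T$, and let $T\to\infty$ and then $R\to\infty$. Fatou's lemma gives $\E J_1\psi(J_1)\le\E|u|$, so $J_1$ is integrable. The same limits, now with dominated convergence, give
\begin{equation}\label{mono}
\E\,\psi(J_1)(u-J_1)\ge0
\end{equation}
for all such $\psi$. If $\phi$ is convex, Lipschitz and $C^1$, then $\phi(u)\ge\phi(J_1)+\phi'(J_1)(u-J_1)$, and \eqref{mono} gives $\E\phi(J_1)\le\E\phi(u)$. These $\phi$ include $\pm s$ and approximate $(s-c)_+$ uniformly, so $J_1\cx u$.

If $u$ has finite variance, then so does $J_1$. Truncating $\psi(s)=s$ in \eqref{mono} gives $\E J_1(u-J_1)\ge0$, which is \eqref{pyth} because the means agree. If $F_1$ depends only on $x_1$, the integrand in \eqref{cut} is the derivative of a bounded function of $x_1$, so equality holds in \eqref{mono} and \eqref{pyth}.

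Finally, suppose $\Var(J_1)=\Var(u)$. By \eqref{pyth}, $u=J_1$ and $x_1$ is constant in time. If $m=1$, then $u$ is constant in time. If $m>1$, then along each path $J_1$ is a function of $x_2$ alone, so $\psi(J_1)\eta(x_2/R)\dot x_2$ has uniformly bounded time integrals. As above, this gives $\E J_1(J_1-J_2)=0$. We also know that $\E J_2(J_1-J_2)\ge0$. Subtracting, $\E(J_1-J_2)^2\le0$. Hence $x_2$, and with it $u=F_1(x_1,x_2)$, is constant in time.
\end{proof}

\noindent{\bf Remark.} The comparisons with $i\ge2$ do not use the equation for $x_1$. They therefore hold under white noise forcing whenever $J_1$ has the required moment.

\begin{example}\textbf{(Explicit enzymes)}
In \eqref{enzyme} the total enzyme concentration $E_0$ is conserved. With mass action kinetics the net fluxes are
\[
J_1=k_1s(E_0-c)-k_{-1}c,\qquad J_2=k_2c-k_{-2}\,p(E_0-c),\qquad J_3=k_3p .
\]
This is a monotone chain in $(s,c,p)\in\R_{\ge0}\times[0,E_0]\times\R_{\ge0}$. Theorem \ref{main} applies to it, and to any sequence of such reactions with distinct enzymes. No separation of time scales is needed.
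\end{example}

We turn to the size of the decrease. As in \cite{AMNR}, we take a non-reversible chain, force it with white noise, and allow the state to range over $\R^m$:
\begin{equation}\label{white}
dx_1=(I-J_1)\,dt+\sigma\,dB(t),\qquad \dot x_i=J_{i-1}-J_i\ \ (i\ge2),\qquad J_i=F_i(x_i).
\end{equation}
Here $\sigma>0$, $F_i\in C^1(\R)$, $0<F_i'\le k_i$, and $I$ lies in the range of each $F_i$. The rates may saturate.

\begin{theorem}\label{rate}
Under any stationary measure $\mu$ of \eqref{white},
\begin{equation}\label{ratebound}
\Var(J_i)\le\frac{\sigma^2}{2}\Big(\sum_{j=1}^ik_j^{-2}\Big)^{-1/2}.
\end{equation}
The constant $1/2$ is best possible. For every choice of the $k_j$, the mass action chain $F_j(x)=k_jx$ satisfies the reverse inequality with $3/(5\sqrt5)=0.268\ldots$ in place of $1/2$.
\end{theorem}

\begin{proof}
The stationary density of $x_1$ is proportional to $\exp\big(2\sigma^{-2}\int_0^{x}(I-F_1)\big)$ and has exponentially small tails. So $J_1$ has mean $I$ and finite variance. By Theorem \ref{main}, so does every $J_i$.

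\smallskip
{\em Step 1: a representation of the fluxes.} Start \eqref{white} from a point $x$, and put $Y_i(t)=\partial x_i(t)/\partial x_1(0)$ and $a_i(t)=F_i'(x_i(t))$. Then
\begin{equation}\label{variational}
\dot Y_1=-a_1Y_1,\qquad \dot Y_i=a_{i-1}Y_{i-1}-a_iY_i ,
\end{equation}
with $Y(0)=e_1$, so $Y\ge0$ and $|Y|_1\le1$. Define $q_i(x,t)=\E_x[a_i(t)Y_i(t)]$ for $t\ge0$, and $q_i=0$ for $t<0$. Let $Q_i=\int_0^tq_i\,ds$ and $Q_0=1$. Since $\E_xY_i=Q_{i-1}-Q_i$,
\begin{equation}\label{hazard}
0\le q_i\le k_i(Q_{i-1}-Q_i).
\end{equation}

Any solution of \eqref{variational} with $a_i\ge0$ has nonincreasing $\ell^1$ norm, and it tends to $0$ if $\int_0^\infty a_i\,dt=\infty$ for all $i$. Indeed, by induction each $a_iY_i$ is integrable, and variation of constants then gives $Y_i\to0$. A positive stationary process has a divergent time integral almost surely. Hence $q_i(x,\cdot)$ is a probability density for $\mu$-almost every $x$.

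Next drive two solutions by the same noise, from independent initial points of law $\mu$. Their difference solves \eqref{variational}, with difference quotients as the $a_i$. If the initial $\ell^1$ distance is at most $R$, these are bounded below by the positive stationary processes $\min_{|z-x_i(t)|\le R}F_i'(z)$. So the difference of the $i$th fluxes tends to $0$ almost surely. It also tends to $0$ in $L^2$, since each flux has a fixed law with finite variance. Consequently $\E[J_i(t)\mid x(0)]\to I$ in $L^2$.

The Clark--Ocone formula \cite[Proposition 1.3.14]{Nualart} states that a Brownian functional $H\in\mathbb D^{1,2}$ equals $\E H+\int\E[D_sH\mid\mathcal F_s]\,dB(s)$. Here $D_sJ_i(t)=\sigma a_i(t)\,\partial x_i(t)/\partial x_1(s)$, which is bounded. Apply the formula to the stationary solution on $[r,t]$, given $x(r)$, and let $r\to-\infty$. By the Markov property,
\begin{equation}\label{CO}
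J_i(t)-I=\sigma\int_{-\infty}^tq_i(x(s),t-s)\,dB(s).
\end{equation}
Write $\langle g,h\rangle=\iint gh\,dt\,\mu(dx)$ and $V_i=\Var(J_i)/\sigma^2$. Then $V_i=\langle q_i,q_i\rangle>0$. By \eqref{hazard}, $V_1\le k_1\langle q_1,1-Q_1\rangle=k_1/2$.

\smallskip
{\em Step 2: one link.} It remains to prove, for $i\ge2$, that $V_i^{-2}\ge V_{i-1}^{-2}+4k_i^{-2}$, since summing gives \eqref{ratebound}. With $v=V_i/k_i$ and $\rho=V_i/V_{i-1}\le1$, the claim is
\begin{equation}\label{link}
4v^2\le1-\rho^2 .
\end{equation}
Equality in \eqref{pyth} gives
\begin{equation}\label{orth}
\langle q_{i-1},q_i\rangle=V_i,\qquad \E(J_{i-1}-J_i)^2=\sigma^2(V_{i-1}-V_i).
\end{equation}
Since $|\dot J_i|\le k_i|J_{i-1}-J_i|$, the It\^o isometry applied to $J_i(h)-J_i(0)$ yields
\[
\iint\big(q_i(x,t+h)-q_i(x,t)\big)^2\,dt\,\mu(dx)\le h^2k_i^2(V_{i-1}-V_i).
\]
Divide by $h^2$ and let $h\to0$, using Plancherel's theorem and Fatou's lemma. We find that $q_i(x,\cdot)\in H^1(\R)$ for almost every $x$, and that $\langle\partial_tq_i,\partial_tq_i\rangle\le k_i^2(V_{i-1}-V_i)$.

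The sharp Nash inequality \cite{CL} states that $N\|g\|_2^6\le\|g\|_1^4\|g'\|_2^2$ for $g\in H^1(\R)\cap L^1(\R)$, where $N=16\pi^2/27>5.84$. Together with Jensen's inequality in $x$, it gives
\begin{equation}\label{nash}
NV_i^3\le k_i^2(V_{i-1}-V_i),\qquad\text{that is,}\qquad Nv^2\le(1-\rho)/\rho .
\end{equation}
If $\rho\ge0.47$, then $N\rho(1+\rho)>4$, and \eqref{nash} implies \eqref{link}. If $\rho\le0.47$, then \eqref{link} follows from \eqref{hazard} and \eqref{orth} by Lemma A.1 in Appendix A.

\smallskip
{\em Step 3: sharpness.} For mass action kinetics, $q_i$ is the density of a sum of independent exponential variables with rates $k_1,\dots,k_i$. Equality holds in \eqref{ratebound} for $i=1$, and for any $i$ in the limit $k_2,\dots,k_i\to\infty$. The variance of $q_i$ is $\sum_{j\le i}k_j^{-2}$. The lower bound follows by scaling from a classical estimate \cite{HL}: a density $g$ with mean $0$ and variance $1$ satisfies
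\[
4\le\int g(t)(5-t^2)_+\,dt\le\|g\|_2\,\big(80\sqrt5/3\big)^{1/2},
\]
so $\|g\|_2^2\ge3/(5\sqrt5)$.
\end{proof}

\begin{example}\textbf{(Long chains)}
Suppose all $k_i=k$. Then $V_i\to0$, and \eqref{nash} gives $V_i^{-2}-V_{i-1}^{-2}\ge2N/k^2-o(1)$. Hence
\[
\Var(J_i)\le\big((2N)^{-1/2}+o(1)\big)\,\frac{\sigma^2k}{\sqrt i},\qquad (2N)^{-1/2}=0.292\ldots
\]
For mass action kinetics the constant is $1/(2\sqrt\pi)=0.282\ldots$ \cite[Example 3.4]{AMNR}. So a long nonlinear chain can exceed the mass action variance by at most four percent.
\end{example}

\section{Side Reaction Systems and Feedback Loops.}

Let $X_1$ feed a monotone system \eqref{net} at rate $g(x_1)$, and let the total output $y$ of that side system return to $X_1$:
\begin{equation}\label{side}
dx_1=\big(I-F(x_1)-g(x_1)+y\big)\,dt+\sigma\,dB(t).
\end{equation}
We assume that $\sigma>0$, that $F$ and $g$ are nondecreasing and locally Lipschitz on $\R$, and that $\inf F<I<\sup F$. Let $\tilde x$ be the stationary solution of $d\tilde x=(I-F(\tilde x))\,dt+\sigma\,dB$. For linear kinetics, the variance comparison contained in the next theorem is the white noise case of \cite[Theorem 4.1]{AMNR}.

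\begin{theorem}[Nonlinear side reactions]\label{sidethm}
Every adapted stationary solution of \eqref{side} for which $F(x_1)$ and $g(x_1)$ are integrable satisfies $F(x_1)\cx F(\tilde x)$.
\end{theorem}

\begin{proof}
By Theorem \ref{general}, $y\cx g(x_1)$. Thus, for every $b$,
\[
\E\,\mathbf 1_{\{x_1>b\}}(y-g(b))\le\E(y-g(b))_+\le\E(g(x_1)-g(b))_+=\E\,\mathbf 1_{\{x_1>b\}}(g(x_1)-g(b)).
\]
Since also $\E y=\E g(x_1)$, every bounded, continuous, nondecreasing $W$ satisfies
\begin{equation}\label{passive}
\E\,W(x_1)(y-g(x_1))\le0 .
\end{equation}
Integrable increments of a stationary process have mean zero, so $\E F(x_1)=I=\E F(\tilde x)$. It therefore suffices to show that $\E(F(x_1)-c)_+\le M$, where $M=\E(F(\tilde x)-c)_+$, for $c=F(a)$ in the range of $F$.

The density $p$ of $\tilde x$ satisfies $\frac{\sigma^2}{2}p(x)=\int_x^\infty(F-I)p$. Hence
\[
W(x)=\frac{\int_x^\infty\big((F-c)_+-M\big)p}{\int_x^\infty(F-I)p}
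\qquad\text{solves}\qquad
\frac{\sigma^2}{2}W'+(I-F)W=M-(F-c)_+ .
\]
Explicitly,
\[
W(x)=\frac{M}{I-\E[F(\tilde x)\mid\tilde x\le x]}\quad(x\le a),\qquad
W(x)=1-\frac{\E(c-F(\tilde x))_+}{\E[F(\tilde x)\mid\tilde x>x]-I}\quad(x\ge a).
\]
Both denominators are positive, and both conditional means are nondecreasing in $x$. So $W$ is nondecreasing with values in $[0,1]$. It\^o's formula for a primitive of $W$, together with stationarity, gives
\[
\E(F(x_1)-c)_+-M=\E\,W(x_1)(y-g(x_1)),
\]
and \eqref{passive} completes the proof.
\end{proof}

Theorems 4.1 and 4.2 of \cite{AMNR} assert that linear side reactions and feedback loops lower the variance for arbitrary finite variance noise. In that generality they are false.

\begin{example}\textbf{(A side reaction that raises the variance)}
Let $X_1$ have input $I+\cos(\omega t+\Theta)$, with $\Theta$ uniform on $[0,2\pi]$, and output $k_1x_1$. Attach the mass action cycle $X_1\to Y_1\to\cdots\to Y_n\to X_1$, with first rate constant $k_2$ and all others $\lambda$. Then
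\[
\Var(k_1x_1)=\frac{k_1^2}{2\,|k_1+\ii\omega+k_2(1-G)|^2},\qquad G=(1+\ii\omega/\lambda)^{-n}.
\]
Take $k_1=k_2=1$, $n=3$, $\lambda=30$ and $\omega=90$. Then $G=(-26+18\ii)/1000$, and the squared modulus is $2.026^2+89.982^2=8100.865$. Without the side reaction it is $8101$, so the variance has increased.

The increase can be large. For $0<\theta<\pi/2$ take $k_2=\omega/\sin\theta$ and $\lambda=n\omega/(2\pi-\theta)$. As $n\to\infty$, the ratio of the variances tends to $(k_1^2+\omega^2)/(k_1+\omega\tan(\theta/2))^2$, which is unbounded as $k_1,\theta\to0$.

If the input is moved from $X_1$ to $Y_n$, the network becomes the chain $Y_n\to X_1\to0$ with a feedback loop. Both variances are multiplied by $\lambda^2/(\lambda^2+\omega^2)$, so feedback loops can raise the variance too.
\end{example}

A condition on the noise restores the linear comparison.

\begin{theorem}
In a non-reversible mass action chain, attach at $X_n$ a mass action side system or feedback loop from which all material returns. Suppose that the input noise is white, or that its autocovariance $R$ is nonincreasing on $[0,\infty)$. Then the attachment does not increase $\Var(k_lx_l)$ for any $l\ge n$.
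\end{theorem}

\begin{proof}
The flux $k_lx_l$ is the input convolved with the law of the time $T$ that a molecule needs to pass reaction $l$. Its variance is $\E R(T-T')$, where primes denote independent copies. We have $T=T_0+\tau+Z(\tau)$ with $T_0$, $\tau$, $Z$ independent. Here $T_0$ is a sum of exponential times in the other species of the chain, $\tau$ is exponential with rate $k_n$, and the nondecreasing compound Poisson process $Z$ records the time spent on excursions from $X_n$. Without the attachment, $Z=0$.

The function $\bar R(t)=\E R(t+T_0-T_0')$ is positive definite and even. It is nonincreasing on $[0,\infty)$, because convolution with a two-sided exponential density preserves this property of even functions. The form $\nu\mapsto\iint\bar R(t-s)\,\nu(dt)\nu(ds)$ is convex. Conditioning on $Z$ and applying Jensen's inequality gives
\[
\E R(T-T')\le\E\bar R\big(\tau+Z(\tau)-\tau'-Z(\tau')\big)\le\E\bar R(\tau-\tau'),
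\]
since $t\mapsto t+Z(t)$ does not decrease distances. White noise is the limit of $R(t)=\frac12\sigma^2\lambda e^{-\lambda|t|}$ as $\lambda\to\infty$.
\end{proof}

\section{Long-range interactions and shared species}

We now show that the hypothesis of Theorem \ref{main} is sharp. Consider a chain $\dot x_i=J_{i-1}-J_i$ in which each $J_i$ is locally Lipschitz and nondecreasing in $x_i$. It depends on other concentrations only through a given list of interactions, of two kinds.
\begin{itemize}
\item[(a)] {\em Regulation.} A species $X_j$, $j\ne i$, activates or inhibits reaction $i$. That is, $J_i$ is nondecreasing or nonincreasing in $x_j$.
\item[(b)] {\em A shared species.} An additional species $Z$ is a product of reaction $j$ and a reactant of reaction $i\ne j$. That is, $\dot z=J_j-J_i$ and $J_i$ is nondecreasing in $z$.
\end{itemize}
In case (b) there is a conserved quantity $z_0$, which we regard as a parameter:
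\[
z=z_0+\sum_{j<l\le i}x_l\quad(j<i),\qquad z=z_0-\sum_{i<l\le j}x_l\quad(j>i).
\]
Call an interaction {\em local} if it is an inhibition with $j=i+1$, or a shared species with $|j-i|=1$.

\begin{theorem}\label{converse}
The inequalities $\Var(J_i)\le\Var(J_{i-1})$, $1\le i\le m$, hold for all kinetics consistent with the list and all stationary solutions with finite variance input if and only if every interaction on the list is local. Otherwise one of them fails for smooth kinetics and a positive periodic input with uniform random phase, along a positive, asymptotically stable periodic solution.
\end{theorem}

\begin{proof}
If all interactions are local, eliminating the shared species leaves a monotone chain, and Theorem \ref{main} applies.

Suppose a non-local interaction acts on reaction $i$. We need only specify the kinetics near the orbit to be constructed. There we let the other interactions have no effect, choosing their constants $z_0$ large. Take $J_l=x_l$ for $l\ne i$, so that $J_{l-1}=(1+D)J_l$ with $D=d/dt$.

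\smallskip
{\em Regulation with $j<i$.} Choose $u=(1+D)^j(1+\varepsilon\sin t)$, so that $x_j=1+\varepsilon\sin t$. Let $J_i=x_i\exp(\pm(x_j-1)/\varepsilon)$, with the sign of the interaction. Then $\dot x_i=J_{i-1}-e^{\pm\sin t}x_i$. The system is triangular and has a stable periodic solution. As $\varepsilon\to0$, $J_{i-1}\to1$ uniformly, while $J_i$ tends to a periodic function. This limit is not constant, since otherwise $x_i$ and hence $e^{\pm\sin t}$ would be constant. So $\Var(J_i)>\Var(J_{i-1})$ for small $\varepsilon$.

\smallskip
{\em A shared species with $j\le i-2$.} Let $J_i=2x_iz$, and choose $z_0$ so that the equilibrium for $u=1$ has $x_i=1$ and $z=1/2$. The eigenvalues of the linearization are $-1$ and $-3$. At frequency $\omega$, the ratio of the complex amplitudes of $J_i$ and $J_{i-1}$ is
\[
\frac{1+2(1+\ii\omega)^{i-1-j}}{3+\ii\omega}.
\]
Its modulus exceeds $1$ for large $\omega$, so a small sinusoidal perturbation of $u=1$ gives the example.

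\smallskip
{\em Interactions with $r=j-i>0$.} We prescribe the orbit and then compute the input. Let $x_j=1+\varepsilon h(t)$ with $h$ smooth and periodic. Then $J_i=1+\varepsilon b$, where $b=(1+D)^rh$. Let $w=x_j$ in case (a), and $w=x_{i+1}+\dots+x_j$ in case (b). Then $w=\bar w+\varepsilon\zeta$ with $\bar w$ constant, where
\[
\zeta=h\quad\text{in case (a)},\qquad \zeta=\sum_{l=0}^{r-1}(1+D)^lh\quad\text{in case (b)}.
\]
Take the rate law
\[
J_i=\frac{x_i}{\delta\,\eta((w-\bar w)/\varepsilon)}
\]
with $\eta$ smooth and positive. It is consistent with the list if $\eta$ is nonincreasing for activation and nondecreasing otherwise. The orbit is completed by $x_i=\delta J_i\eta(\zeta)$, $J_{i-1}=J_i+\dot x_i$ and $u=(1+D)^{i-1}J_{i-1}$, and by the periodic responses of the species after $X_j$. All concentrations and fluxes are positive for small $\varepsilon,\delta$ and large $z_0$.

Expectations are now averages over a period. Integration by parts gives $\E J_i\dot x_i=\frac\delta2\E[J_i^2\,D(\eta(\zeta))]$. Therefore
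\[
\Var(J_{i-1})-\Var(J_i)=2\delta\big(\varepsilon\Lambda+O(\varepsilon^2)\big)+O(\delta^2),\qquad \Lambda=\E[b\,D(\eta(\zeta))].
\]
If $\Lambda<0$, we obtain the example by taking first $\varepsilon$ and then $\delta$ small.

The orbit is stable for small $\delta$. The variational equation is block triangular, and only the block $i,\dots,j$ needs attention. Use the variations of $x_i$ and of $x_i+x_{i+1},x_{i+2},\dots,x_j$ as coordinates. The first is damped at a rate of order $1/\delta$. The others form a stable system with constant coefficients. The coupling coefficients are bounded independently of $\delta$, so a sum of quadratic Lyapunov functions gives exponential stability.

It remains to arrange $\Lambda<0$. Let $\zeta$ have period $2L$, be positive on $(0,L)$ and negative on $(L,2L)$, and have simple zeros at $0$ and $L$. As $\eta$ approaches a step of height one at $0$, $2L\Lambda$ tends to $b(0)-b(L)$ for an increasing step and to $b(L)-b(0)$ for a decreasing step. There are three cases.
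\begin{enumerate}
\item {\em Activation.} Take $h=\sin\omega t$. Then $b(0)-b(L)=2\operatorname{Im}(1+\ii\omega)^r>0$ for small $\omega>0$.
\item {\em Inhibition with $r\ge2$.} Start from $h=\sin t$. Near $t=0$, and periodically, subtract $\kappa t^r$ times a smooth cutoff. This lowers $b(0)$ by $\kappa\,r!$, so $b(0)<b(L)$ for large $\kappa$. If the cutoff is narrow enough, the change is small in $C^1$ and preserves the signs of $h$.
\item {\em A shared species with $r\ge2$.} Here $b=\dot\zeta+h$. The polynomial $\sum_{l<r}(1+s)^l$ has positive degree, and its roots $e^{2\pi\ii l/r}-1$, $0<l<r$, have negative real parts. So we may choose $\zeta$ freely and set $h=K*\zeta$, where $K$ is a bounded, exponentially decaying kernel on $[0,\infty)$ with integral $1/r$. Take $L$ large. Take $\zeta$ close in $L^1$ to the square wave equal to $0$ on $(0,L)$ and $-1$ on $(L,2L)$, with very small slopes at its zeros. Then $b(0)$ is close to $-1/r$ and $b(L)$ is close to $0$.
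\end{enumerate}
In each case $\Lambda<0$ for a sufficiently sharp smooth step.
\end{proof}

\section{Discussion.}

The decrease of fluctuations down a chain requires neither linearity nor irreversibility, and it holds for every convex measure of spread. By Theorem \ref{converse}, what it requires is that each step respond only to its own substrate and product, with the natural signs. For chains with shared species of the kind considered in Section 5, this answers the question of \cite{AMNR} about complexes with several species. An enzyme released in the step after it binds is always harmless. A cofactor recycled over a longer distance need not be. Theorem \ref{converse} quantifies over all monotone kinetics, and it does not classify chains with mass action kinetics alone.

Theorem \ref{rate} is proved only for non-reversible chains. We also do not know whether the mass action chain has exactly the largest variance among those with $F_i'\le k_i$. We have shown that it does up to a factor $1.87$ in general, and up to $1.04$ for long chains with equal $k_i$. Finally, Theorem \ref{sidethm} controls the flux out of the species that carries the side reaction. Whether nonlinear side reactions and feedback loops also lower the variances further downstream under white noise remains open.

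\vspace{.25in}
\noindent\textbf{\Large Appendix A}

\medskip
\noindent We prove the estimate used in Step 2 of Theorem \ref{rate}, where it is applied with $p=q_{i-1}$, $q=q_i$ and $k=k_i$.

\medskip
\noindent\textbf{Lemma A.1} {\it Let $p(x,\cdot)$ and $q(x,\cdot)$ be probability densities with distribution functions $P$ and $Q$, and suppose $q\le k(P-Q)$. Let $U=\langle p,p\rangle<\infty$, $V=\langle p,q\rangle>0$, $v=V/k$ and $\rho=V/U$. If $\rho\le0.47$, then $4v^2\le1-\rho^2$.}

\begin{proof}
Put $d=\frac12-v$. Since $\langle p,P\rangle=\frac12$, the hypothesis and Fubini's theorem give
\[
d\ge\langle p,Q\rangle=\langle q,1-P\rangle\ge0 .
\]
Write $q=kP\beta$ with $0\le\beta\le1$, so that $\langle p,P(1-\beta)\rangle=d$. Let $g(s)=\min(s,\sqrt{s(1-s)})$. Then $\int_0^1g=\frac18+\frac\pi{16}>0.32$, and
\[
\sqrt{q(1-P)}\ge\sqrt k\,g(P)\beta\ge\sqrt k\,\big(g(P)-P(1-\beta)\big).
\]
By the Cauchy--Schwarz inequality,
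\begin{equation}\label{app}
\sqrt{Ud}\ge\big\langle p,\sqrt{q(1-P)}\big\rangle\ge\sqrt k\,(0.32-d).
\end{equation}
Suppose $4v^2>1-\rho^2$, that is, $d(1-d)<\rho^2/4$. Since $d\le\frac12$ and $\rho^2/4<0.056$, we have $d<0.06$. Also $k/U=\rho/v\ge2\rho$. So \eqref{app} gives $d\ge2(0.26)^2\rho$, and
\[
d(1-d)\ge0.94\cdot0.1352\,\rho>0.12\,\rho>\rho^2/4 ,
\]
a contradiction.
\end{proof}

\end{document}
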